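\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{A Short Proof that EF1 and Pareto Optimality\\ Imply MMS for Delivery Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We revisit the fair division of delivery orders located on a tree. Hosseini, Narang, and W\k{a}s showed that an allocation that is \emph{envy-free up to one order} (EF1) and \emph{Pareto optimal} (PO) gives the agents costs that differ by at most one. Such an allocation is therefore leximin optimal and meets the \emph{minimax share} (MMS). Their proof builds a maximal chain of agents and treats four subcases according to how the chain ends. We prove the full theorem without the chain or the subcases. Each agent holds back at most one order and offers the rest of her bundle for trade, and a single trading cycle gives a Pareto improvement. We also show that exchanges among a bounded number of agents cannot replace this cycle, and we rederive the algorithmic consequences of the theorem.
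\end{abstract}

\section{Introduction}

When couriers share the deliveries of one depot, the burden of an order depends on what else its courier carries. An address next to her route adds one step, while the same address may send a colleague on a long detour. Hosseini, Narang, and W\k{a}s~\cite{HNW} model this by placing the orders on a tree and charging each agent for the edges she needs to reach her orders from a hub.

In this model, envy-freeness up to one order (EF1) is a weak guarantee by itself, since one order can account for much of an agent's cost. The central structural theorem of~\cite{HNW} says that adding Pareto optimality (PO) makes it very strong: the costs are then within one of each other, and the largest cost is as small as possible. The following example shows the mechanism.

\begin{example}\label{ex:intro}
In the tree of Figure~\ref{fig:intro}, give $\{u,v,x\}$ to agent~1 and $\{p,y\}$ to agent~2. Their costs are $4$ and $2$. The allocation is EF1, because agent~1 would pay only $2$ without $x$.

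Passing $x$ to agent~2 would raise her cost. Instead, let agent~1 keep $x$, and let the agents trade everything else. The bundles become $\{p,x,y\}$ and $\{u,v\}$, with costs $3$ and $2$. Separating $x$ from $\{u,v\}$ saved two edges, and joining it to the set containing its parent added only one.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,minimum size=6mm,inner sep=0}]
\node (v) at (-2.4,0) {$v$};
\node (u) at (-1.2,0) {$u$};
\node[fill=blue!20] (h) at (0,0) {$h$};
\node (p) at (1.2,0) {$p$};
\node (x) at (2.4,0.5) {$x$};
\node (y) at (2.4,-0.5) {$y$};
\draw[thick] (v)--(u)--(h)--(p)--(x) (p)--(y);
\end{tikzpicture}
\caption{The tree of Example~\ref{ex:intro}, with hub $h$.}
\label{fig:intro}
\end{figure}

We show that the same trade, carried out along a cycle of agents, works in general.

\subsection{Technical Contributions}

\paragraph{A proof by one trading cycle.}
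We prove the characterization of EF1 and PO allocations in \cite[Lemma~4.1 and Theorem~4.1]{HNW} from the definitions (Lemma~\ref{lem:balanced} and Theorem~\ref{thm:main}). The difficulty lies in showing that costs differ by at most one.

The original proof moves from an agent of maximum cost to the owner of the parent of her most expensive order, and repeats. The resulting chain either reaches a cheaper agent or closes up. These two outcomes use different exchanges, and each splits into two subcases.

We make two changes. First, the expensive orders always stay with their owners, and it is the rest of each bundle that is traded. Second, agents of low cost also point to someone, namely to a fixed agent of high cost. Every agent then has an offer that does not hurt her, so any cycle of offers can be carried out. We never need to find out who gains, because the total cost falls. Table~\ref{tab:compare} compares the two proofs.

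\begin{table}[t]
\centering\small
\begin{tabularx}{\textwidth}{@{}lXX@{}}
\toprule
 & \textbf{Lemma 4.1 of \cite{HNW}} & \textbf{Lemma~\ref{lem:balanced} here}\\
\midrule
Agents who trade & taken from a maximal chain & any cycle of a map $[n]\to[n]$\\
Subcases for the trade & four & none\\
Reallocations used & handover of one order, two-agent swap, cyclic trade & handover of one order, cyclic trade\\
Strict gain from the trade & checked in each subcase & one sum\\
\bottomrule
\end{tabularx}
\caption{Two proofs that EF1 and PO force costs to differ by at most one.}
\label{tab:compare}
\end{table}

\paragraph{Complementary results.}
The proof of the characterization is complete at the end of Section~\ref{sec:po}. We then show that a Pareto improvement may have to involve all agents but one (Proposition~\ref{prop:long}), so the cycle cannot be replaced by a well-chosen swap. Finally, we recover the XP algorithm for fair and efficient allocations from a short recurrence (Theorem~\ref{thm:xp}).

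\subsection{Related Work}

EF1 and MMS originate in the work of Lipton et al.~\cite{LMMS} and Budish~\cite{Budish}. The delivery model and the characterization are due to Hosseini, Narang, and W\k{a}s~\cite{HNW}, whose proof is the only earlier one we know. We take from it the idea of looking for the owner of an order's parent. The two-agent form of our trade is their Case~1, and our step from the lemma to the theorem follows theirs. Handing an order to an agent who passes it anyway is their Case~2a. Hosseini and Schierreich~\cite{HS} develop that observation into the notion of \emph{non-wastefulness} and study it on weighted trees.

Letting every agent point and then trading along a cycle is Gale's top trading cycle idea~\cite{SS}; envy-cycle elimination~\cite{LMMS} is a close relative. Our contribution is the choice of offers for which one such cycle suffices.

Minimizing the largest cost is also known as the min-max traveling salesmen problem on a tree. Xu, Xu, and Xu~\cite{XXX} solve it in pseudo-polynomial time for a fixed number of agents, and Chen and Marx~\cite{CM} give an FPT algorithm parameterized by the largest cost.

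\section{The Model}

We follow~\cite{HNW}. A \emph{delivery instance} $I=\langle[n],G,h\rangle$ consists of $n$ agents and an unweighted tree $G$ rooted at the \emph{hub} $h$. The $m$ other vertices are the \emph{orders}, and an order without children is a \emph{leaf}. An \emph{allocation} $A=(A_1,\dots,A_n)$ partitions the orders into $n$ possibly empty bundles.

A set $S$ of orders \emph{visits} its members and their ancestors. Its \emph{cost} $c(S)$ is the number of edges of the smallest subtree containing $S\cup\{h\}$, which equals the number of orders that $S$ visits. Hence, for every order $x$,
\begin{align}
c(S\cup\{x\})&=c(S) &&\text{if $S$ contains a child of $x$,}\label{eq:child}\\
c(S\cup\{x\})&\le c(S)+1 &&\text{if $S\cup\{h\}$ contains the parent of $x$.}\label{eq:parent}
\end{align}

\paragraph{Fairness Concepts.}
We use two standard notions and give a name to near-equality of costs.

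\begin{definition}[EF1, MMS, and Balance]
An allocation $A$ is \emph{EF1} if, for all agents $i,j$ with $A_i\ne\varnothing$, some $x\in A_i$ satisfies $c(A_i\setminus\{x\})\le c(A_j)$. It is \emph{MMS} if it minimizes $\max_i c(A_i)$ over all allocations. It is \emph{balanced} if $|c(A_i)-c(A_j)|\le1$ for all $i,j$.
\end{definition}

\paragraph{Economic Efficiency.}
The \emph{sorted cost vector} of an allocation lists its $n$ costs from largest to smallest.

\begin{definition}[PO, SO, and Leximin Optimality]
An allocation $B$ \emph{Pareto dominates} $A$ if $c(B_i)\le c(A_i)$ for all $i$, with at least one strict inequality. An allocation is \emph{PO} if no allocation Pareto dominates it. It is \emph{socially optimal} (SO) if its total cost has the least possible value, $m$. It is \emph{leximin optimal} if its sorted cost vector is lexicographically smallest.
\end{definition}

Leximin optimal allocations exist, share one sorted cost vector, and are MMS. A Pareto improvement lowers both the sorted cost vector and the total cost, so leximin optimal allocations and SO allocations are PO.

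\section{Characterizing EF1 and Pareto Optimal Solutions}

We first prove the characterization and then show why its proof needs a cycle.

\subsection{Balance and Leximin Optimality}\label{sec:po}

\begin{lemma}\label{lem:balanced}
In any delivery instance, every EF1 and PO allocation $A$ is balanced.
\end{lemma}

\begin{proof}
Let $\mu=\min_j c(A_j)$. Call agent $i$ \emph{heavy} if $c(A_i)\ge\mu+2$, and \emph{light} otherwise. Suppose that some agent, say agent~$1$, is heavy. By EF1, each heavy agent $i$ has an order $x_i\in A_i$ with $c(A_i\setminus\{x_i\})\le\mu$. This order is a leaf. Indeed, by~\eqref{eq:child}, a child of $x_i$ would belong to another agent, who could take $x_i$ over for free, contradicting PO. Define the \emph{remainder} $R_i$ to be $A_i\setminus\{x_i\}$ for heavy $i$ and $A_i$ for light $i$. Every remainder costs at most $\mu+1$.

For heavy $i$, choose an agent $f(i)$ such that $R_{f(i)}\cup\{h\}$ contains the parent of $x_i$; one exists because only leaves were removed. For light $i$, put $f(i)=1$. Offer agent $i$ the bundle $B_i$ obtained from $A_i$ by replacing $R_i$ with $R_{f(i)}$. By~\eqref{eq:parent}, no offer hurts its recipient:
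\begin{align*}
c(B_i)&\le c(R_{f(i)})+1\le\mu+2\le c(A_i) &&\text{for heavy $i$,}\\
c(B_i)&=c(R_1)\le\mu\le c(A_i) &&\text{for light $i$.}
\end{align*}

The map $f\colon[n]\to[n]$ has a cycle $C$, where a fixed point counts as a cycle. Let the agents of $C$ accept their offers. This only permutes their remainders, so the result is an allocation. Light agents point to a heavy one, so $C$ contains $k\ge1$ heavy agents. Removing each $x_i$ saves at least $2$, and adding it to its new remainder costs at most $1$. Thus
\[
\sum_{i\in C}c(B_i)\;\le\;\sum_{i\in C}c(R_i)+k\;\le\;\sum_{i\in C}c(A_i)-k .
\]
Nobody's cost rises and the total falls, which contradicts PO.
\end{proof}

The characterization now follows.

\begin{theorem}[Hosseini, Narang, and W\k{a}s]\label{thm:main}
In any delivery instance, an allocation is EF1 and PO if and only if it is balanced and leximin optimal. In particular,
\begin{itemize}
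\item[a.] an EF1 and PO allocation exists if and only if every leximin optimal allocation is balanced;
\item[b.] every EF1 and PO allocation is MMS.
\end{itemize}
\end{theorem}

\begin{proof}
Let $A$ be EF1 and PO, with sorted cost vector $a$. It is balanced by Lemma~\ref{lem:balanced}. Suppose that an allocation $B$ has a lexicographically smaller sorted cost vector $b$, first differing from $a$ at position $t$. Then
\[
b_j\le b_t\le a_t-1\le a_j\qquad\text{for all } j\ge t.
\]
So $b\le a$ coordinatewise and $b\ne a$. After its bundles are permuted, $B$ Pareto dominates $A$, a contradiction.

Conversely, let $A$ be balanced and leximin optimal. Then $A$ is PO. Removing a deepest order from a nonempty bundle lowers its cost by at least $1$, so balance gives EF1.

Parts \emph{a} and \emph{b} follow because leximin optimal allocations exist, share one sorted cost vector, and are MMS.
\end{proof}

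\subsection{Long Exchanges Are Necessary}

Both Lemma~\ref{lem:balanced} and Theorem~\ref{thm:main} fail if PO is weakened to exclude only improvements among at most $n-2$ agents.

\begin{proposition}\label{prop:long}
For every $n\ge3$, some delivery instance with $n$ agents has an EF1 allocation $A$, neither balanced nor MMS, such that every allocation Pareto dominating $A$ changes at least $n-1$ bundles.
\end{proposition}

\begin{proof}
Let $k=n-1$ and $N=21k$, and read vertex subscripts modulo $k$. For each $r\in[k]$, take a path $h,u_r,p_r,x_r$. Hang a path $Z_r$ of $N+6r$ new vertices from $u_r$, and a path $Y_r$ of $N-6r$ new vertices from $p_{r-1}$. Call their leaves $z_r$ and $y_r$ the \emph{tips}. Finally, hang a path $W$ of $2N+3$ new vertices from $h$. Set
\[
A_r=Y_r\cup Z_r\cup\{u_r,p_{r-1},x_r\}\quad(r\in[k]),\qquad A_n=W.
\]
The set $\{y_r,z_r\}$ costs $2N+3$. Adding $x_{r-1}$ to it costs $1$ more, adding $x_r$ costs $2$ more, and adding both, or any other $x_s$, costs $3$ more. We have $c(A_r)=2N+5$ and $c(A_r\setminus\{x_r\})=2N+3=c(A_n)$, so $A$ is EF1 and not balanced. Passing $x_{r-1}$ to agent $r$ for all $r\in[k]$ lowers the largest cost to $2N+4$, so $A$ is not MMS.

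Let $B$ Pareto dominate $A$. Each of its bundles costs at most $2N+5$, so the one containing the leaf of $W$ contains no other leaf. Any three tips cost at least $3(N-6k)>2N+5$, so each of the other $k$ bundles has exactly two tips. In each such bundle, the lengths of the two corresponding paths sum to $2N$ plus a multiple of $6$, and hence to at most $2N$. These sums average $2N$, so all equal $2N$. The tips are therefore paired as $\{y_r,z_r\}$.

The bundle containing $\{y_r,z_r\}$ can afford at most one of $x_1,\dots,x_k$, and only $x_r$ or $x_{r-1}$. By counting, it has exactly one. If it has $x_{r-1}$, then the bundle containing $\{y_{r-1},z_{r-1}\}$ has $x_{r-2}$, and so on around the cycle. Thus either $z_r$ lies with $x_r$ for every $r$, or it does so for no $r$. In the first case the total cost of $B$ is at least that of $A$, which is impossible. In the second, $B_r\ne A_r$ for all $r\in[k]$.
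\end{proof}

\section{Computing Fair and Efficient Allocations}

In~\cite{HNW}, the characterization is combined with an algorithm for the \emph{Pareto frontier}: a set containing one PO allocation for each sorted cost vector that PO allocations attain. The running time stated there is $O((n+2)!\,m^{3n+2})$ \cite[Theorems~5.1 and~5.2]{HNW}. For completeness, we prove this consequence too. We use the same recursion over subtrees but keep all cost vectors, so no argument about pruning or permuting bundles is needed.

\begin{theorem}\label{thm:xp}
For any delivery instance, time $O(nm(m+1)^{2n})$ suffices to compute a Pareto frontier, to find an MMS and PO allocation, and to decide the existence of allocations that are EF1 and PO, EF1 and SO, or MMS and SO.
\end{theorem}

\begin{proof}
For a vertex $v$, let $U_v$ be the set of orders in the subtree rooted at $v$. Each partition of $U_v$ among the agents gives a vector whose $i$th entry counts the orders of $U_v$ visited by the $i$th part. Let $D(v)$ be the set of these vectors, so that $D(h)$ is the set of cost vectors of all allocations. Let $S(v)$ be the sumset of the sets $D(u)$ over the children $u$ of $v$, with $S(v)=\{0\}$ at a leaf. Then $D(h)=S(h)$, and for $v\ne h$,
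\[
D(v)=\bigl\{\,z+\mathbf 1_{\{j:\,z_j>0\}\cup\{i\}} \;:\; z\in S(v),\ i\in[n]\,\bigr\},
\]
where $\mathbf 1_J$ is the indicator vector of $J$. This holds because the subtrees of the children are allocated independently, and $v$ is visited exactly by its owner $i$ and the agents with an order below $v$.

All these sets lie in $\{0,\dots,m\}^n$, so we store them in tables of size $K=(m+1)^n$, with back-pointers for recovering allocations. Each edge requires one sumset of two tables, in time $O(nK^2)$, which also covers applying the displayed formula. The total is $O(nmK^2)$. Within the same bound, pairwise comparison finds the coordinatewise minimal vectors of $D(h)$. Those with non-increasing entries give a Pareto frontier.

Let $\ell$ be the lexicographically smallest frontier vector. Its allocation is leximin optimal, and hence MMS and PO. By Theorem~\ref{thm:main}, an EF1 and PO allocation exists exactly when $\ell_1-\ell_n\le1$. Since SO implies PO, an EF1 and SO allocation exists exactly when, in addition, $\sum_i\ell_i=m$. An MMS and SO allocation exists exactly when some frontier vector has first entry $\ell_1$ and sum $m$.
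\end{proof}

\section{Conclusions and Future Work}

One trading cycle shows that EF1 and PO allocations of delivery orders are balanced, and leximin optimality and MMS follow in a few lines. Proposition~\ref{prop:long} shows that the exchange must sometimes involve almost all agents.

The proof uses the fact that a single unit is both the smallest possible difference between unequal costs and an upper bound on the price of adding an order next to a route. These two quantities need not agree on weighted trees, or for closed walks in graphs with cycles. It would be interesting to determine which approximation of MMS is guaranteed by EF1 and PO in those settings.

\begin{thebibliography}{9}

\bibitem{Budish}
E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes.
\emph{Journal of Political Economy}, 119(6):1061--1103, 2011.

\bibitem{CM}
L.~Chen and D.~Marx.
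Covering a tree with rooted subtrees.
arXiv:1902.08218, 2019.

\bibitem{HNW}
H.~Hosseini, S.~Narang, and T.~W\k{a}s.
Fair distribution of delivery orders.
arXiv:2305.00040. Conference version in \emph{Proceedings of IJCAI 2024}, pages 2825--2833. Statement numbers refer to the full arXiv version.

\bibitem{HS}
H.~Hosseini and \v{S}.~Schierreich.
The algorithmic landscape of fair and efficient distribution of delivery orders in the gig economy.
arXiv:2503.16002, 2025.

\bibitem{LMMS}
R.~J. Lipton, E.~Markakis, E.~Mossel, and A.~Saberi.
On approximately fair allocations of indivisible goods.
In \emph{Proceedings of the 5th ACM Conference on Electronic Commerce}, pages 125--131, 2004.

\bibitem{SS}
L.~Shapley and H.~Scarf.
On cores and indivisibility.
\emph{Journal of Mathematical Economics}, 1(1):23--37, 1974.

\bibitem{XXX}
L.~Xu, Z.~Xu, and D.~Xu.
Exact and approximation algorithms for the min-max $k$-traveling salesmen problem on a tree.
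\emph{European Journal of Operational Research}, 227(2):284--292, 2013.

\end{thebibliography}

\end{document}
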